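# The full scaling limit of the Schwinger model and its asymptotic morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti and Morsella computed the scaling limit of a subnet of the Schwinger model and constructed asymptotic morphisms of that subnet for the confined charges. We do both for the complete net. Every Buchholz–Verch scaling limit is a fixed-point net $(L^\infty(X)\bar\otimes\mathcal M(O))^{\mathbb R}$, where $\mathcal M$ is the massless free field and $X$ is an explicit measure-preserving flow. The confined charges are realized by tame asymptotic morphisms of the whole observable algebra. These agree with the Conti–Morsella morphisms outside an arbitrarily small interval, and this exception cannot be removed.

## 1. Introduction

### 1.1 Previous results

The observables of the Schwinger model form the net $\mathcal A$ of the massive free scalar field in two spacetime dimensions [LS]. In three and four dimensions, the scaling limit [BV1] of this field is the massless field [BV2].

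In two dimensions only parts of the limit $\mathcal A_0$ have been identified. Buchholz [Bu] and Buchholz–Verch [BV2] found massless Weyl operators, a non-trivial centre, and automorphisms $\rho_q$, $q\in\mathbb R$, carrying confined charges.

Conti and Morsella [CM2, Theorems 3.3 and 3.6] treated the subnet $\mathcal C\subset\mathcal A$ generated by the derivatives of the time-zero field and momentum. They computed its scaling limit and realized the restrictions of the $\rho_q$ by tame asymptotic morphisms of $\mathcal C$. They also showed that their construction fails on $\mathcal A$, and that $\mathcal A\not\cong\mathcal A_0$.

Related work concerns local quasi-equivalence [BFR, CM3] and a reformulation of scaling limits by C\*-bundles [CF]. To my knowledge, neither the full limit nor asymptotic morphisms of $\mathcal A$ for these charges have been obtained before.

### 1.2 Setting

Choose units in which the mass is $1$. Put
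$$V=C_c^\infty(\mathbb R,\mathbb R)^2,\qquad \sigma(f,g)=\int(f_1g_2-f_2g_1),\qquad \ell(f)=\int f_1,\qquad V_0=\ker\ell .$$
For a bounded open interval $I$, let $I'=\mathbb R\setminus\bar I$, and let $O_I$ be the double cone with base $I$. The notations $V(I)$, $V_0(I)$, $V(I')$, $V_0(I')$ restrict supports.

Let $\mathcal F$ be the Fock space over $\mathfrak h=L^2(\mathbb R,dp)$, with vacuum $\Omega$ and fields $\Phi(v)=(a(v)+a^*(v))/\sqrt2$. For $0<\lambda\le1$ put $\omega_\lambda(p)=(p^2+\lambda^2)^{1/2}$ and
$$K_\lambda f=\omega_\lambda^{-1/2}\hat f_1+i\omega_\lambda^{1/2}\hat f_2,\qquad \varphi_\lambda(f)=\Phi(K_\lambda f),\qquad W_\lambda(f)=e^{i\varphi_\lambda(f)} .$$
The Fourier transform is unitary. The same formula defines $K_0$ on $V_0$.

The connected Poincaré group $\mathcal P$ acts on $V$ by the Klein–Gordon evolution $\tau_g^\lambda$ of mass $\lambda\ge0$. For $\lambda>0$ it induces automorphisms $\alpha^\lambda_g$. The mass-$\lambda$ net is
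$$\mathcal A^\lambda(gO_I)=\{W_\lambda(\tau^\lambda_gf):f\in V(I)\}'',$$
and $\mathcal A=\mathcal A^1$. A net and its quasi-local C\*-algebra are denoted by the same symbol.

Put $\mathcal E(I)=\{W_1(d):d\in V_0(I)\}''$. The subnet $\mathcal C$ of [CM2] imposes $\int d_2=0$ as well, so $\mathcal C\subset\mathcal E\subset\mathcal A$.

Let $\delta_\lambda f=(\lambda^{-1}f_1(\cdot/\lambda),f_2(\cdot/\lambda))$. A vacuum-preserving unitary dilation identifies $W_1(\delta_\lambda f)$ with $W_\lambda(f)$, and $\mathcal A(\lambda O)$ with $\mathcal A^\lambda(O)$. We use this identification throughout. The automorphism $\phi_\lambda$ of [CM2] then becomes
$$\iota_\lambda:\mathcal A\to\mathcal A^\lambda,\qquad W_1(f)\mapsto W_\lambda(f),$$
which is a locally normal isomorphism by [EF].

**The scaling limit.** The scaling algebra $\mathfrak A(O)$ consists of the bounded families $A_\lambda\in\mathcal A^\lambda(O)$ with $\sup_\lambda\|\alpha_g^\lambda(A_\lambda)-A_\lambda\|\to0$ as $g\to1$. Every scaling limit state is the limit of the vacuum along an ultrafilter $\mathcal U$ on $(0,1]$ converging to $0$. Fix $\mathcal U$.

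Write $[\xi_\lambda]$ for vectors in the Hilbert space ultrapower of $\mathcal F$. The GNS space $\mathcal H_0$ is the closure of $\{[A_\lambda\Omega]:A\in\mathfrak A\}$, with vacuum $\Omega_0=[\Omega]$ and componentwise action $\pi$. The limit net is $\mathcal A_0(O)=\pi(\mathfrak A(O))''$. It is local and Poincaré covariant, and satisfies the spectrum condition [BV1]. Hence $\Omega_0$ is cyclic for wedge algebras and separating for local algebras.

Following [CM1], let $\mathfrak A^\bullet(O)$ consist of the bounded families $A_\lambda\in\mathcal A^\lambda(O)$ such that $[A_\lambda\Omega]$ and $[A_\lambda^*\Omega]$ lie in the closure of $\pi(\mathfrak A(\hat O))\Omega_0$ for every $\hat O\supset\bar O$. The map $\pi$ extends to a \*-homomorphism $\pi^\bullet:\mathfrak A^\bullet\to\mathcal A_0$; see Lemma 1.

A **tame asymptotic morphism** of $\mathcal A$ is a family of maps $\psi_\lambda:\mathcal A\to\mathcal A^\lambda$ such that:

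- $\psi^\bullet(A)=(\psi_\lambda(A))_\lambda$ defines a norm-continuous map $\mathcal A\to\mathfrak A^\bullet$;
- its *limit* $\psi_0=\pi^\bullet\psi^\bullet$ is a \*-homomorphism taking local elements to local elements.

In [CM1, CM2] the homomorphism identities are imposed only on the vacuum vector. That is equivalent, by continuity and because $\Omega_0$ separates local algebras.

**The zero-mode flow.** Choose $h=(h,0)\in V$ with $\ell(h)=1$. The vacuum distribution $\nu_\lambda$ of $Y_\lambda=\varphi_\lambda(h)$ is a centred Gaussian of variance
$$s_\lambda^2=\tfrac12\|K_\lambda h\|^2\sim(2\pi)^{-1}\log(1/\lambda).$$
Let $\mathcal D$ be the \*-algebra of families $F=(F_\lambda)$ of smooth functions on $\mathbb R$ with $\sup_\lambda\|F_\lambda^{(n)}\|_\infty<\infty$ for all $n\geq0$. Define
$$\nu(F)=\lim_{\mathcal U}\int F_\lambda\,d\nu_\lambda,\qquad (T_tF)_\lambda(y)=F_\lambda(y+t).$$
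A fixed translation, or a change of $h$, changes $\nu_\lambda$ by $o(1)$ in total variation. So $\nu$ is $T$-invariant and independent of $h$.

Denote the GNS space of $\nu$ by $L^2(X)$, and the weak closure of $\mathcal D$ on it by $L=L^\infty(X)$. The algebra $L$ is maximal abelian. The flow $T$ is implemented by the strongly continuous unitary group $\Theta_t=e^{itD}$, where $\Theta_tF=T_tF$. For a self-adjoint operator $Z$ on another Hilbert space, put
$$T_Z(F)=e^{iD\otimes Z}(F\otimes1)e^{-iD\otimes Z}\in L\bar\otimes\{e^{itZ}:t\in\mathbb R\}'' .$$

**The massless field.** We use the representation of Dereziński and Meissner [DM, BFR]. Let $\mathsf Q,\mathsf P$ be the Schrödinger pair on $L^2(\mathbb R)$. On $L^2(\mathbb R)\otimes\mathcal F$ put
$$\varphi_M(f)=\ell(f)\mathsf Q+\sigma(h,f)\mathsf P+\Phi\big(K_0(f-\ell(f)h)\big),\qquad W_M(f)=e^{i\varphi_M(f)}. \tag{1}$$
This is a Weyl system over $(V,\sigma)$. Conjugation by $e^{i\mathsf P\otimes\Phi(K_0(h'-h))}$ carries the system built from $h'$ to the one built from $h$.

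For $O=gO_I$, put $V(O)=\tau^0_gV(I)$ and $\mathcal M(O)=\{W_M(f):f\in V(O)\}''$. The shift symmetry $\gamma_t=\operatorname{Ad}e^{it\mathsf P}$ sends $\varphi_M(f)$ to $\varphi_M(f)+t\ell(f)$. Define
$$\mathcal B(O)=\{b\in L\bar\otimes\mathcal M(O):(T_{-t}\otimes\gamma_t)(b)=b\text{ for all }t\}.$$

### 1.3 New results

Lemma 2 shows that the operators
$$F[f]=\pi^\bullet\big((F_\lambda(\varphi_\lambda(f)))_\lambda\big),\qquad F\in\mathcal D,\ f\in V,$$
are defined. The function $\mathbf e(y)=e^{iy}$ gives the known Weyl operators $W_0(f)=\mathbf e[f]$.

**Theorem A (the full scaling limit).** For every $\mathcal U$:

1. There is a unitary identification $\mathcal H_0=L^2(X)\otimes\mathcal F$ under which $\Omega_0=1\otimes\Omega$ and
$$F[h]=F\otimes1,\qquad W_0(d)=\Theta_{\sigma(h,d)}\otimes e^{i\Phi(K_0d)}\quad(d\in V_0). \tag{2}$$
2. $\mathcal A_0(O)$ is generated by the $F[f]$ with $f\in V(O)$ and $\ell(f)=1$. The Poincaré group acts by $F[f]\mapsto F[\tau_g^0f]$. The assignment $F[f]\mapsto T_{\varphi_M(f)}(F)$ on these generators extends to an isomorphism of nets $\mathcal A_0(O)\cong\mathcal B(O)$.
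3. Haag duality holds: $\mathcal A_0(O')'=\mathcal A_0(O)$. The centre of every local algebra is $L^T\otimes1$, where $L^T$ is the algebra of flow-invariant functions.

Fix a smooth real function $u$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Let $u_I\in C_c^\infty$ agree with $u$ near $\bar I$. As in [BV2, CM2], the charged automorphism $\rho_q$ acts on $\mathcal A_0(O_I)$ as $\operatorname{Ad}W_0(0,qu_I)^*$. Thus
$$\rho_q(W_0(f))=e^{-iq\int uf_1}W_0(f).$$
Define $\rho_q^\lambda\in\operatorname{Aut}\mathcal A^\lambda$ in the same way. The asymptotic morphisms of [CM2] are the families $\rho_q^\lambda\iota_\lambda|_{\mathcal C}$.

**Theorem B (asymptotic morphisms of the full net).**

1. Let $J$ be any non-empty bounded open interval. There are tame asymptotic morphisms $\psi^q$, $q\in\mathbb R$, of all of $\mathcal A$, consisting of injective locally normal \*-homomorphisms, such that
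$$\psi_0^q=\rho_q\circ\psi^0_0,\qquad \psi^q_\lambda=\rho^\lambda_q\iota_\lambda\ \text{ on }\mathcal E(I)\text{ whenever }I\cap J=\emptyset .$$
The representations $\psi^q_0$ are pairwise disjoint.
2. For every tame $\psi$, the family $(\rho^\lambda_q\psi_\lambda)$ is tame with limit $\rho_q\psi_0$. The ranges of the limits $\psi_0$ together generate $\mathcal A_0$ as a C\*-algebra. Hence this relation determines $\rho_q$ on the whole scaling limit.
3. The map $j=\pi^\bullet\iota^\bullet$ is a well-defined embedding $\mathcal E\to\mathcal A_0$. There is a continuous section $\mathsf s:\mathcal A_0\to\mathfrak A^\bullet$ of $\pi^\bullet$ with $\mathsf s\circ j=\iota^\bullet$. The maps $\rho_q^\lambda\mathsf s_\lambda:\mathcal A_0\to\mathcal A^\lambda$ have limit $\rho_q$.
4. The exceptional interval in part 1 cannot be dropped: no tame asymptotic morphism of $\mathcal A$ has a limit that agrees with $\rho_qj$ on $\mathcal C$.

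Theorem A also shows that the limit is much larger than its previously known part.

**Corollary C.**

1. The Weyl operators and the centre do not generate $\mathcal A_0(O)$, even after reduction by any non-zero central projection. There is a local observable whose spatial two-point function is asymptotic to $(2\log|x|)^{-1/2}$.
2. For every ergodic measure-preserving flow on a standard probability space $X'$, the net $(L^\infty(X')\bar\otimes\mathcal M(O))^{\mathbb R}$ embeds in every scaling limit.
3. There are two scaling limit states with non-isomorphic local algebras. Thus the scaling limit is not unique in the sense of [BV1].

We do not classify all sectors of $\mathcal A_0$.

## 2. Preliminaries

Let $k\in C_c^\infty(I)$ have integral zero, and let $\chi$ be a cutoff equal to $1$ on $I$. Pair $k$ with $\chi(x)(e^{-ipx}-1)$ and use $\|\cdot\|_{H^{1/2}}^2\le\|\cdot\|_{L^2}\|\cdot\|_{H^1}$. This gives
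$$|\hat k(p)|^2\le C_I\min(p^2,|p|)\,\|k\|^2_{H^{-1/2}}. \tag{3}$$
Since $\|K_1f\|$ is the $H^{-1/2}\oplus H^{1/2}$ norm of $f$, it follows that
$$\|K_\lambda d\|\le C_I\|K_1d\|\qquad(d\in V_0(I),\ 0\le\lambda\le1). \tag{4}$$
Dominated convergence gives $K_\lambda d\to K_0d$ for $d\in V_0$. The space $K_0V_0$ is dense in $\mathfrak h$, as one sees by taking $d=(k',0)$ and $d=(0,k)$.

As $R\to\infty$, the vectors $K_0\delta_Rd=R^{1/2}(K_0d)(R\,\cdot)$ tend weakly to zero. By Mazur's lemma there are finite convex combinations $d^n$ of the $\delta_Rd$, $R\ge n$, with $\|K_0d^n\|\to0$. We use two choices of $d$.

- **(M1)** Take $d=(0,\chi)$ with $\chi=1$ near $0$ and $\int\chi=0$. Both components of $d^n$ have integral zero, and eventually $\sigma(h,d^n)=1$.
- **(M2)** Take $d=(k,0)$ with $k$ odd, $k=0$ near $0$, and $\int_0^\infty k=1$. Then $\sigma(h,d^n)=0$. Eventually $d^n$ vanishes on any given bounded set, and $\int u\,d^n_1=1$.

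**Lemma 1.**

(a) A bounded family $A_\lambda\in\mathcal A^\lambda(O)$ belongs to $\mathfrak A^\bullet(O)$ if and only if $[A_\lambda\Omega]$ and $[A^*_\lambda\Omega]$ lie in $\mathcal H_0$. Its componentwise action then preserves $\mathcal H_0$ and restricts to an operator $\pi^\bullet(A)\in\bigcap_{\hat O\supset\bar O}\mathcal A_0(\hat O)$.

(b) $\mathcal A_0(O)\subset\pi^\bullet(\mathfrak A^\bullet(O))$.

Part (a) is essentially in [CM1, §4]. Part (b) is proved there under an additional convergence hypothesis.

*Proof.* (a) Necessity is clear. For sufficiency, let $k\in C_c^\infty(\mathcal P)$ be a probability density, and put $A^k_\lambda=\int k(g)\alpha^\lambda_g(A_\lambda)\,dg$. Then $A^k\in\mathfrak A(\hat O)$ when $\operatorname{supp}k$ is close to $1$.

The corresponding averages of the Poincaré unitaries are contractions on the ultrapower. They tend strongly to $1$ on $\mathcal H_0$ as the support shrinks. Hence $\pi(A^k)\Omega_0\to[A_\lambda\Omega]$, and likewise for adjoints, so $A\in\mathfrak A^\bullet(O)$.

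By locality, $\pi(A^k)\pi(B)\Omega_0\to[A_\lambda B_\lambda\Omega]$ for $B$ localized in a wedge spacelike to $\hat O$. The vectors $\pi(B)\Omega_0$ are dense, so $\pi(A^k)$ converges strongly to the componentwise action of $A$.

(b) Write $\|B\|^\#=\|B\Omega\|+\|B^*\Omega\|$, and similarly with $\Omega_0$. Given $b\in\mathcal A_0(O)$, Kaplansky's theorem provides $B^n\in\mathfrak A(O)$ with $\|B^n\|\le\|b\|$ and $\|\pi(B^n)-b\|^\#<2^{-n}$. The sets
$$S_n=\{\lambda<1/n:\ \|B_\lambda^{i+1}-B_\lambda^i\|^\#<2^{1-i}\text{ for all }i\le n\}$$
belong to $\mathcal U$ and decrease to the empty set. Put $A_\lambda=B^n_\lambda$ on $S_n\setminus S_{n+1}$, and $A_\lambda=0$ off $S_1$. Then $\|A_\lambda-B_\lambda^n\|^\#\le2^{2-n}$ on $S_n$. Thus $[A_\lambda\Omega]=b\Omega_0$ and $[A_\lambda^*\Omega]=b^*\Omega_0$. By (a) and the separating property, $\pi^\bullet(A)=b$. ∎

**Lemma 2.** For $F\in\mathcal D$ and $f\in V(I)$, the family $F_\lambda(\varphi_\lambda(f))$ belongs to $\mathfrak A^\bullet(O_I)$. The limit Poincaré action sends $F[f]$ to $F[\tau^0_gf]$. Moreover, $F[f]\in\mathcal A_0(O)$ for $f\in V(O)$.

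*Proof.* For $G(y)=e^{ity}$ and $v,w\in\mathfrak h$, the Weyl relations give
$$\frac d{ds}G(\Phi(v+sw))\Omega=G'(\Phi(v+sw))\Phi(w)\Omega-\frac i2\operatorname{Im}\langle v,w\rangle\,G''(\Phi(v+sw))\Omega .$$
Fourier inversion extends this identity to Schwartz functions $G$. Integrating in $s$ yields
$$\|(G(\Phi(v+w))-G(\Phi(v)))\Omega\|\le\|G'\|_\infty\|w\|+\|G''\|_\infty|\operatorname{Im}\langle v,w\rangle| . \tag{5}$$
Multiplying by dilated cutoffs extends (5) to bounded smooth $G$ with bounded derivatives.

By (4), for $f$ supported in a fixed interval,
$$\|K_\lambda f\|\le C(\|f\|_{C^1}+s_\lambda|\ell(f)|).$$
The Cauchy data $\tau^\lambda_gf$ depend smoothly on $(\lambda^2,g)\in[0,1]\times\mathcal P$, with locally uniformly bounded supports. The smooth function $\ell(\tau^\lambda_gf)-\ell(f)$ vanishes at $g=1$. It also vanishes at $\lambda=0$, by current conservation for the wave equation. So it is locally $O(\lambda^2\operatorname{dist}(g,1))$. Since $\lambda^2s_\lambda\to0$, we obtain
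$$\lim_{g\to1}\sup_\lambda\|K_\lambda(\tau^\lambda_gf-f)\|=0,\qquad \lim_{\lambda\to0}\|K_\lambda(\tau^\lambda_gf-\tau_g^0f)\|=0 .$$
The pairings $\sigma(f,\tau_g^\lambda f)$ and $\sigma(\tau^0_gf,\tau^\lambda_gf)$ tend to zero in the same respective senses.

Apply (5). The first limit shows that, for $A_\lambda=F_\lambda(\varphi_\lambda(f))$, the vectors $A_\lambda^k\Omega$ approximate $A_\lambda\Omega$ uniformly in $\lambda$. The same holds for adjoints, so Lemma 1 applies. The second limit gives the transformation law on $\Omega_0$, and hence as an operator identity.

Finally, $f\in V(I)$ is supported in a smaller interval, so $F[f]\in\mathcal A_0(O_I)$. Covariance gives the statement for general $O$. ∎

## 3. The Hilbert space: proof of Theorem A(1)

### 3.1 An isometry

The unit vectors $e_\lambda=K_\lambda h/(\sqrt2s_\lambda)$ concentrate at $p=0$, so they tend weakly to zero. Let $\Pi_\lambda$ be the projection onto $e_\lambda^\perp$. Factorize
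$$\mathcal F=L^2(\mathbb R,\nu_\lambda)\otimes\mathcal F(e_\lambda^\perp). \tag{6}$$
In this factorization $Y_\lambda$ is multiplication by $y$, and $a(e_\lambda)=s_\lambda\partial_y$.

The projection $\Gamma(\Pi_\lambda)$ onto $1\otimes\mathcal F(e_\lambda^\perp)$ tends strongly to $1$. Therefore
$$\lim_{\mathcal U}\langle\xi,F_\lambda(Y_\lambda)\xi'\rangle=\nu(F)\langle\xi,\xi'\rangle\qquad(\xi,\xi'\in\mathcal F).$$
So $F\otimes\xi\mapsto[F_\lambda(Y_\lambda)\xi]$ defines an isometry on $L^2(X)\otimes\mathcal F$. It sends $F\otimes e^{i\Phi(K_0d)}\Omega$ to $F[h]W_0(d)\Omega_0$, so its range $\mathcal K$ lies in $\mathcal H_0$.

The formulas (2) hold on $\mathcal K$, because $W_\lambda(d)\to e^{i\Phi(K_0d)}$ strongly and
$$W_\lambda(d)F_\lambda(Y_\lambda)=F_\lambda(Y_\lambda+\sigma(h,d))W_\lambda(d).$$

It remains to prove $\mathcal K=\mathcal H_0$. Let $H_\lambda=d\Gamma(\omega_\lambda)$. By cyclicity for wedges and by smearing as in Lemma 1, it suffices to treat $\Psi_\lambda=A_\lambda\Omega$ where
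$$A\in\mathfrak A(O_I),\qquad\|A\|\le1,\qquad\bar I\cap\operatorname{supp}h=\emptyset,\qquad\sup_\lambda\|H_\lambda^{1/2}\Psi_\lambda\|<\infty .$$
In the rest of this section constants are independent of $\lambda$, and we often drop that index.

### 3.2 Only one mode escapes compactness

Since $\omega_\lambda\ge\lambda$, the vector $\Psi$ has finite expected particle number. So there is $\zeta\in L^2(\mathbb R;\mathcal F)=\mathfrak h\otimes\mathcal F$ with
$$a(v)\Psi=\int\overline{v(p)}\,\zeta(p)\,dp,\qquad\langle\Psi,d\Gamma(B)\Psi\rangle=\|(B^{1/2}\otimes1)\zeta\|^2\quad(B\ge0).$$

**Lemma 3.** We have $\zeta=K_\lambda h\otimes\xi_\lambda+r_\lambda$ with $\|\xi_\lambda\|+\|r_\lambda\|\le C$. For every $\epsilon>0$ there is a finite-dimensional subspace $E\subset\mathfrak h$ such that $\operatorname{dist}(r_\lambda,E\otimes\mathcal F)\le\epsilon$ for all $\lambda$.

*Proof.* For a pair $f$ of real Schwartz functions, put
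$$\Delta(f)=\varphi_\lambda(f)A\Omega-A\varphi_\lambda(f)\Omega=\Delta_1(f_1)+\Delta_2(f_2).$$
By locality, $\Delta(f)=0$ if $f$ vanishes on $I$. Take a cutoff $\chi$ equal to $1$ near $\bar I$. Since $h$ vanishes on $I$, we have $\Delta(f)=\Delta(d)$ for $d=\chi f-\ell(\chi f)h\in V_0$.

We use the standard energy bound
$$\|\Phi(v)\Psi\|\le\sqrt2\,\|\omega_\lambda^{-1/2}v\|\,\|H_\lambda^{1/2}\Psi\|+\|v\|\,\|\Psi\| .$$
Because $d_1$ has integral zero and $d$ is supported in a fixed interval,
$$\|\omega_\lambda^{-1/2}K_\lambda d\|\le\||p|^{-1}\hat d_1\|_2+\|d_2\|_2\le C\|d\|_\infty .$$
Together with (4), this gives $\|\Delta(f)\|\le C\|\chi f\|_{C^1}$.

Thus $\Delta_1$ and $\Delta_2$, extended complex-linearly, are compactly supported $\mathcal F$-valued distributions with uniform bounds. Their Fourier transforms $b_i(p)=(2\pi)^{-1/2}\Delta_i(e^{-ipx})$ are smooth and satisfy
$$\|b_i(p)\|+\|b_i'(p)\|\le C(1+|p|).$$

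Use $\sqrt2\,a(v)=\Phi(v)+i\Phi(iv)$ and $a(v)\Omega=0$. For real Schwartz $k$ they give
$$\sqrt2\,a(\hat k)\Psi=\Delta_1(\omega_\lambda^{1/2}k)+i\Delta_2(\omega_\lambda^{-1/2}k),$$
where $\omega_\lambda$ acts as a Fourier multiplier. Hence
$$\sqrt2\,\zeta(p)=\omega_\lambda(p)^{1/2}b_1(p)+i\omega_\lambda(p)^{-1/2}b_2(p).$$

Put $\xi_\lambda=i\sqrt\pi\,b_2(0)$ and $r_\lambda(p)=\zeta(p)-\omega_\lambda(p)^{-1/2}\hat h(p)\xi_\lambda$. Since $\hat h(0)=(2\pi)^{-1/2}$, the coefficient of $\omega_\lambda^{-1/2}$ in $r_\lambda$ vanishes at $p=0$. Consequently
$$\sup_{|p|\le1}\|r_\lambda(p)\|\le C,\qquad\sup_{1/R\le|p|\le R}\|r_\lambda'(p)\|\le C_R,\qquad\int\omega_\lambda\|r_\lambda\|^2dp\le C .$$
The last bound uses the energy bound on $\Psi$ and $\int\omega_\lambda|K_\lambda h|^2=\|h\|_2^2$.

These estimates bound $\|r_\lambda\|$. They also show that the integral of $\|r_\lambda\|^2$ outside $\{1/R\le|p|\le R\}$ is at most $C/R$. Choose $R$ large, and let $E$ be the space of step functions for a sufficiently fine partition of that set. ∎

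### 3.3 Surjectivity

Using (6), regard $\Psi$ as a function of $y$ with values in $\mathcal F(e_\lambda^\perp)$.

Since $A$ commutes with the spectral projections of $Y_\lambda$, every Borel set $S$ satisfies $\|1_S(Y_\lambda)\Psi\|^2\le\nu_\lambda(S)$. Lemma 3 gives $\|a(e_\lambda)\Psi\|\le\|\zeta\|\le Cs_\lambda$. Therefore
$$\|\Psi(y)\|\le1\ \text{ a.e.},\qquad\|\partial_y\Psi\|_{L^2(\nu_\lambda)}\le C. \tag{7}$$

Fix $\epsilon$, and take $E$ from Lemma 3. Put $E_\lambda=\Pi_\lambda E$, and let $\Pi_\lambda'$ project onto $(\mathbb Ce_\lambda+E)^\perp$. Lemma 3 gives
$$\langle\Psi,d\Gamma(\Pi'_\lambda)\Psi\rangle\le\epsilon^2,\qquad\langle\Psi,d\Gamma(\Pi_\lambda)\Psi\rangle\le C .$$
Let $\mathcal F_{\le n}$ denote the subspace with at most $n$ particles. The projection $P$ onto $L^2(\nu_\lambda)\otimes\mathcal F_{\le n}(E_\lambda)$ satisfies
$$1-P\le d\Gamma(\Pi_\lambda')+n^{-1}d\Gamma(\Pi_\lambda).$$
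So $\|\Psi-P\Psi\|\le2\epsilon$ for some $n$ independent of $\lambda$.

Since $\Pi_\lambda\to1$ strongly, Gram–Schmidt gives, for small $\lambda$, orthonormal bases $(\eta_{i,\lambda})_{i\le N}$ of $\mathcal F_{\le n}(E_\lambda)$ converging to an orthonormal basis $(\eta_i)$ of $\mathcal F_{\le n}(E)$. Write
$$P\Psi=\sum_{i\le N}G_{i,\lambda}(Y_\lambda)\eta_{i,\lambda}.$$
By (7), each $G=G_{i,\lambda}$ satisfies $|G|\le1$ and $\|G'\|_{L^2(\nu_\lambda)}\le C$. Applying Cauchy–Schwarz to the density of a translated Gaussian gives
$$\|G(\cdot+t)-G\|_{L^1(\nu_\lambda)}\le|t|\,e^{t^2/(2s_\lambda^2)}\|G'\|_{L^2(\nu_\lambda)}.$$
As $|G|\le1$, it follows that $\|G(\cdot+t)-G\|^2_{L^2(\nu_\lambda)}\le C|t|$ for $|t|\le1$.

Convolution with one sufficiently narrow mollifier therefore produces $F_i\in\mathcal D$ with $\|F_{i,\lambda}-G_{i,\lambda}\|_{L^2(\nu_\lambda)}\le\epsilon/N$. Then $[\Psi_\lambda]$ is within $3\epsilon$ of $\sum_i[F_{i,\lambda}(Y_\lambda)\eta_i]\in\mathcal K$. Hence $\mathcal K=\mathcal H_0$. ∎

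## 4. The local algebras: proof of Theorem A(2, 3)

**Lemma 4.** If $d\in V_0$ and $\sigma(h,d)=0$, then $F[h+d]=T_Z(F)$ on $L^2(X)\otimes\mathcal F$, where $Z=\Phi(K_0d)$.

*Proof.* The operator $Z_\lambda=\varphi_\lambda(d)$ commutes strongly with $Y_\lambda$. Also $\chi(Z_\lambda)\to\chi(Z)$ strongly for every $\chi\in C_c(\mathbb R)$.

Let $0\le\chi\le1$. Write $\chi=\sum_i\chi_i$ as a finite sum of non-negative continuous functions, with $\chi_i$ supported within distance $\epsilon$ of a point $y_i$. Then
$$\Big\|F_\lambda(Y_\lambda+Z_\lambda)\chi(Z_\lambda)-\sum_iF_\lambda(Y_\lambda+y_i)\chi_i(Z_\lambda)\Big\|\le\epsilon\|F_\lambda'\|_\infty .$$
Apply this to $G_\lambda(Y_\lambda)\xi$, with $G\in\mathcal D$, and pass to the limit. We find that $F[h+d](G\otimes\chi(Z)\xi)$ is within $O(\epsilon)$ of $\sum_i(T_{y_i}F)G\otimes\chi_i(Z)\xi$. By the spectral theorem, so is $T_Z(F)(G\otimes\chi(Z)\xi)$. The vectors $G\otimes\chi(Z)\xi$ are total. ∎

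**Lemma 5.** For $W=W_1$ and for $W=W_M$,
$$W(V(I'))'=W(V(I))'',\qquad W(V_0(I))'\cap W(V(I))''=\mathbb C1 .$$
In particular, $\mathcal E(I)$ is a factor.

*Proof.* Both are Fock representations. Their one-particle maps are $K=K_1$ and
$$K_Mf=(\ell(f)+i\sigma(h,f))\oplus K_0(f-\ell(f)h)\in\mathbb C\oplus\mathfrak h .$$
Both maps have dense range. For $K_M$, note that $K_Mh=1\oplus0$, that (M1) gives $K_Md^n\to i\oplus0$, and that $K_0V_0$ is dense. By (4), $\|Kf\|\le C\|K_1f\|$ for $f$ supported in a fixed bounded interval.

Hence each one-particle vector $v$ defines a pair $g\in H^{-1/2}_{\rm loc}\oplus H^{1/2}_{\rm loc}$ through $\operatorname{Im}\langle v,Kf\rangle=\sigma(g,f)$, and $g$ determines $v$.

Araki's duality theorem [Ar] says that the commutant of the Weyl operators of a real subspace is generated by the Weyl operators of its symplectic complement. So we compute these complements.

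If $v$ is symplectically orthogonal to $KV(I')$, then $g$ is supported in $\bar I$. Shrinking the support by a dilation and mollifying gives $g^n\in V(I)$ with $g^n\to g$ in $H^{-1/2}\oplus H^{1/2}$. The sequence $Kg^n$ converges, and its limit defines the same pair $g$. So $v\in\overline{KV(I)}$, which proves the first identity.

If $v$ is also symplectically orthogonal to $KV_0(I)$, then $g_1$ is supported at the endpoints of $I$, and $g_2$ is a multiple of $1_I$. No non-zero distribution of finite support lies in $H^{-1/2}$, and $1_I\notin H^{1/2}$. So $v=0$, which proves the second identity. ∎

**Lemma 6.** $\mathcal B(O)$ is generated by the operators $T_{\varphi_M(f)}(F)$ with $F\in\mathcal D$, $f\in V(O)$ and $\ell(f)=1$.

*Proof.* These operators are invariant under $T_{-t}\otimes\gamma_t$, so they generate a von Neumann subalgebra $\mathcal B_1\subset\mathcal B(O)$. Fix $k\in V(O)$ with $\ell(k)=1$, and put $w_s=1\otimes W_M(sk)$. Conjugation by $w_s$ shifts each $\varphi_M(f)$ by a scalar, so it preserves $\mathcal B_1$.

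We claim that $\mathcal B_1$ and the $w_s$ generate $N=L\bar\otimes\mathcal M(O)$. The map $\operatorname{Ad}e^{iD\otimes\varphi_M(k)}$ is an automorphism of $L\bar\otimes\{W_M(sk):s\in\mathbb R\}''$ that fixes the $w_s$. So $T_{\varphi_M(k)}(L)$ and the $w_s$ generate an algebra containing $L\otimes1$. The identity $T_{\varphi_M(f)}(\mathbf e)=\mathbf e\otimes W_M(f)$ then gives $1\otimes W_M(f)$ for $\ell(f)=1$. Products with the $w_s$ give all Weyl operators of $\mathcal M(O)$, proving the claim.

Now $(T_{-t}\otimes\gamma_t)(w_s)=e^{ist}w_s$. By Landstad's theorem [Ta, §X.2], such a unitary group identifies $N$ with the crossed product of the fixed-point algebra $\mathcal B(O)$ by $\operatorname{Ad}w$. The given action becomes the dual action.

By the claim, the subalgebra $\mathcal B_1\rtimes\mathbb R$ is all of $\mathcal B(O)\rtimes\mathbb R$. The fixed points of a dual action are the original algebra, so $\mathcal B_1=\mathcal B(O)$. ∎

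**Proof of Theorem A(2, 3).** Fix $I$, and choose $h$ supported in an interval contained in $I'$. On $L^2(X)\otimes L^2(\mathbb R)\otimes\mathcal F$ put
$$S=e^{iD\otimes\mathsf Q},\qquad R_t=Se^{it\mathsf P}S^*=\Theta_{-t}\otimes e^{it\mathsf P},\qquad\Xi(b)=S\,b_{13}\,S^* .$$
Here $b\in B(\mathcal H_0)$, and $b_{13}$ denotes $b$ acting on the first and third factors. The map $\Xi$ is a normal injective homomorphism. Its range commutes with $e^{it\mathsf Q}$ and with $R_t$, and $R_t$ implements $T_{-t}\otimes\gamma_t$.

If $f\in V(I)$ and $\ell(f)=1$, then $\sigma(h,f)=0$. Lemma 4 and (1) give
$$\Xi(F[f])=T_{\varphi_M(f)}(F).$$
By Lemma 6, $\mathcal B(O_I)\subset\Xi(\mathcal A_0(O_I))$.

Conversely, let $b\in\mathcal A_0(O_I')'$. By (2),
$$\Xi(F[h])=T_{\mathsf Q}(F),\qquad1\otimes W_M(d)=R_{\sigma(h,d)}\,\Xi(W_0(d))\quad(d\in V_0).$$
The operator $\Xi(b)$ commutes with $T_{\mathsf Q}(L)$ and with $e^{it\mathsf Q}$, hence with $L\otimes1$. It also commutes with $1\otimes W_M(d)$ for $d\in V_0(I')$, and with $W_M(th)=e^{it\mathsf Q}$. So it commutes with $1\otimes W_M(V(I'))$.

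Since $L$ is maximal abelian, Lemma 5 and the commutation theorem for tensor products give $\Xi(b)\in L\bar\otimes\mathcal M(O_I)$. It commutes with $R_t$, so it lies in $\mathcal B(O_I)$. We have proved
$$\mathcal B(O_I)\subset\Xi(\mathcal A_0(O_I))\subset\Xi(\mathcal A_0(O'_I)')\subset\mathcal B(O_I).$$

This gives the generators, the isomorphism and Haag duality for $O_I$. The flow is independent of $h$, and so is $W_M$ up to unitary equivalence. The isomorphisms for different intervals are therefore compatible, since they agree on generators. Covariance gives the generators and duality for every $O$. Choosing $O_I\supset O$ and applying Lemma 6 shows that $\mathcal A_0(O)$ is mapped onto $\mathcal B(O)$.

A central element of $\mathcal B(O_I)$ commutes with $1\otimes W_M(V_0(I))$. Applying Lemma 5 to its slices shows that it lies in $L\otimes1$, hence in $L^T\otimes1$. Conversely, $L^T\otimes1$ is central, and $\Xi(z\otimes1)=z\otimes1$ for $z\in L^T$. Thus $L^T\otimes 1$ is the centre of every $\mathcal A_0(O_I)$, and it commutes with all of $\mathcal A_0$. By Haag duality it equals $\mathcal A_0'$, which is Poincaré invariant. So it is the centre of every $\mathcal A_0(O)$. ∎

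## 5. Asymptotic morphisms: proof of Theorem B

**Lemma 7.** For $A\in\mathcal E(I)$, the family $\iota^\bullet(A)$ belongs to $\mathfrak A^\bullet(O_I)$. The homomorphism $j=\pi^\bullet\iota^\bullet$ is normal and injective on $\mathcal E(I)$.

*Proof.* On the Weyl C\*-algebra of the non-degenerate symplectic space $V_0(I)$, consider the states
$$\vartheta_\lambda(W(d))=e^{-\|K_\lambda d\|^2/4},\qquad0\le\lambda\le1 .$$
We first show that $\|\vartheta_\lambda-\vartheta_0\|\to0$. We use the standard fact that increasing a covariance amounts to averaging over coherent states.

Let $B$ be a positive quadratic form of finite trace $t$ relative to $\|K_\mu\cdot\|^2$, where $0\le\mu\le1$. Diagonalizing gives
$$B(d)=\sum_i(\operatorname{Im}\langle v_i,K_\mu d\rangle)^2,\qquad\sum_i\|v_i\|^2=t .$$
Put $v=\sum_ix_iv_i$, where the $x_i$ are independent centred Gaussians of variance $1/2$. The average of the vector states of $e^{i\Phi(v)}\Omega$ is the state $\vartheta(W(d))=\vartheta_\mu(W(d))e^{-B(d)/4}$. Hence
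$$\|\vartheta-\vartheta_\mu\|\le2\,\mathbb E\|e^{i\Phi(v)}\Omega-\Omega\|\le\sqrt2\,\mathbb E\|v\|\le\sqrt t. \tag{8}$$

Apply this to both sides of the identity
$$\|K_\lambda d\|^2+\int(|p|^{-1}-\omega_\lambda^{-1})|\hat d_1|^2\,dp=\|K_0d\|^2+\int(\omega_\lambda-|p|)|\hat d_2|^2\,dp .$$
Estimate (3), applied to $d_1$ and to $d_2'$, gives
$$|\hat d_1(p)|^2\le C\min(p^2,|p|)\|K_\lambda d\|^2,\qquad|\hat d_2(p)|^2\le C\min(1,|p|^{-1})\|K_0d\|^2 .$$
Each form $|\hat d_i(p)|^2$ has real rank at most two. So the traces of the two added forms are at most
$$C\int(|p|^{-1}-\omega_\lambda^{-1})\min(p^2,|p|)\,dp\qquad\text{and}\qquad C\int(\omega_\lambda-|p|)\min(1,|p|^{-1})\,dp .$$
Both integrands are integrable at $\lambda=1$ and decrease pointwise to zero as $\lambda\downarrow0$. By (8), $\|\vartheta_\lambda-\vartheta_0\|\to0$.

By Kaplansky's theorem, the normal states $\langle\Omega,\iota_\lambda(\cdot)\Omega\rangle$ on $\mathcal E(I)$ converge in norm to a normal state $\vartheta_*$. Given $A\in\mathcal E(I)$, choose a linear combination $A'$ of Weyl operators with $\vartheta_*((A-A')^*(A-A'))<\epsilon^2$. Then $[\iota_\lambda(A)\Omega]$ is within $\epsilon$ of $[\iota_\lambda(A')\Omega]\in\mathcal H_0$. The same argument applies to $A^*$, so Lemma 1 gives $\iota^\bullet(A)\in\mathfrak A^\bullet(O_I)$.

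The vacuum is a faithful normal state on local limit algebras, and its composition with $j$ is the normal state $\vartheta_*$. Hence $j$ is normal. It is injective because $\mathcal E(I)$ is a factor. ∎

The next lemma removes the infrared obstruction. We measure the field relative to its average over $J$, and store the missing canonical pair inside $\mathcal E(J)$.

**Lemma 8.** There is a unital, injective, locally normal \*-homomorphism $\beta:\mathcal A\to\mathcal E$ such that $\beta(\mathcal A(O_I))\subset\mathcal E(I)$ for $I\supset J$, and $\beta(W_1(d))=W_1(d)$ for every $d\in V_0$ vanishing on $J$.

*Proof.* Take $h$ supported in $J$. As in (1), the operators
$$\Lambda(W_1(f))=e^{i(\ell(f)\mathsf Q+\sigma(h,f)\mathsf P)}\otimes W_1(f-\ell(f)h) \tag{9}$$
satisfy the Weyl relations. We show that $\Lambda$ is locally normal.

Let $I\supset J$, and choose $k=(0,\chi)$ with $\chi=1$ on $I$. Then $\ell=\sigma(\cdot,k)$ on $V(I)$, and $\sigma(h,k)=1$. Replace $\ell$ by $\sigma(\cdot,k)$ in (9). This gives a Weyl system $\widetilde W$ on $V$ that agrees with (9) on $V(I)$.

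By the Stone–von Neumann theorem, $\mathcal F=\mathcal F_1\otimes\mathcal F_2$, where $W_1(\operatorname{span}\{h,k\})$ acts irreducibly on $\mathcal F_1$. The Weyl operators of the symplectic complement of $\{h,k\}$ act on $\mathcal F_2$. On that complement, $\widetilde W=1\otimes W_1$. On $\operatorname{span}\{h,k\}$, the system $\widetilde W$ is regular and acts on $L^2(\mathbb R)\otimes\mathcal F_1$, so it is a multiple of the irreducible system.

Thus $\widetilde W$ is a multiple of $W_1$. Consequently (9) extends to compatible normal embeddings
$$\Lambda:\mathcal A(O_I)\to B(L^2(\mathbb R))\bar\otimes\mathcal E(I).$$

Choose $c,c'\in V_0(J)$ with $\sigma(c,c')=1$. The Weyl operators of their span generate a type $\mathrm I_\infty$ factor $\mathcal N\subset\mathcal E(J)$. For $I\supset J$ we have $\mathcal E(I)=\mathcal N\bar\otimes(\mathcal N'\cap\mathcal E(I))$.

Fix an isomorphism $B(L^2(\mathbb R))\bar\otimes\mathcal N\to\mathcal N$. Tensoring it with the identity gives compatible isomorphisms
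$$\kappa:B(L^2(\mathbb R))\bar\otimes\mathcal E(I)\to\mathcal E(I),\qquad\kappa(1\otimes a)=a\ \text{ for }a\in\mathcal N'\cap\mathcal E(I).$$
Then $\beta=\kappa\Lambda$ has the stated properties. ∎

**Proof of Theorem B.** On each $\mathfrak A^\bullet(O_I)$, the map $\rho_q^\bullet=(\rho^\lambda_q)_\lambda$ is conjugation by the family $W_\lambda(0,qu_I)^*$. This family belongs to $\mathfrak A^\bullet$ by Lemma 2. So $\rho^\bullet_q$ is an automorphism of $\mathfrak A^\bullet$, and
$$\pi^\bullet\rho_q^\bullet=\rho_q\pi^\bullet. \tag{10}$$

*Part 1.* Put
$$\psi^q_\lambda=\rho_q^\lambda\circ\iota_\lambda\circ\beta .$$
By Lemmas 7 and 8 and by (10), this family is tame with limit $\rho_qj\beta$. If $I\cap J=\emptyset$, local normality shows that $\beta$ is the identity on $\mathcal E(I)$.

Take $d^n$ from (M2). For large $n$, formula (2) gives
$$\psi_0^q(W_1(td^n))=e^{-itq}\,1\otimes e^{it\Phi(K_0d^n)},$$
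which converges strongly to $e^{-itq}1$. Hence every intertwiner between $\psi_0^q$ and $\psi_0^{q'}$ vanishes when $q\ne q'$.

*Part 2.* The first assertion follows from (10). For the second, let $b\in\mathcal A_0(O)$ be unitary. Choose an interval $I$ far from $O$ and disjoint from $J$. Since $\mathcal E(I)$ contains a type $\mathrm I_\infty$ factor, it contains an element $a$ with $a^2=0$ and $aa^*+a^*a=1$.

The element $x=\psi_0^0(a)=j(a)$ commutes with $b$. So $w=bxx^*+x^*x$ is a local unitary, and $wxw^*=bx$. By Lemma 1(b) we can lift a self-adjoint logarithm of $w$. Exponentiating gives a unitary $(w_\lambda)\in\mathfrak A^\bullet$ with image $w$.

The family $\psi_\lambda=\operatorname{Ad}w_\lambda\circ\psi^0_\lambda$ is tame, and $\psi_0(a)=bx$. Therefore
$$b=\psi_0(a)\,\psi^0_0(a^*)+\psi_0^0(a^*)\,\psi_0(a).$$
Local unitaries generate $\mathcal A_0$, so the assertion follows.

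*Part 3.* By Lemma 1(b), the \*-homomorphism $\pi^\bullet$ has dense range, so it is onto. By Lemma 7, $j$ is isometric on $\mathcal E$. Thus $\iota^\bullet j^{-1}$ is a continuous section of $\pi^\bullet$ over the closed set $j(\mathcal E)$.

For a bounded linear surjection of Banach spaces, every continuous section over a closed subset extends to a global continuous section. This is a case of Michael's selection theorem [Mi]. It provides $\mathsf s$, and (10) gives $\pi^\bullet\rho^\bullet_q\mathsf s=\rho_q$.

*Part 4.* Suppose such a tame $\psi$ exists. Then $\theta=\rho_q^{-1}\psi_0$ is a unital \*-homomorphism that takes local elements to local elements and equals $j$ on $\mathcal C$.

Let $\mathcal N$ be a type $\mathrm I_\infty$ factor, generated by a canonical pair, that contains all $W_1(th)$. We show by a standard argument that $\theta|_{\mathcal N}$ is normal. The Banach space $\mathcal N$ is the union of the closed subspaces $\mathcal N\cap\theta^{-1}(\mathcal A_0(O_{(-n,n)}))$. By Baire's theorem, $\theta(\mathcal N)\subset\mathcal A_0(O)$ for a single $O$.

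If $\theta|_{\mathcal N}$ were not normal, its singular part would embed the Calkin algebra into a corner of $\mathcal A_0(O)$. The Calkin algebra contains uncountably many orthogonal non-zero projections. This is impossible in $\mathcal A_0(O)$, which has a separating vector.

So the unit vectors $\xi_t=\theta(W_1(th))\Omega_0$ depend continuously on $t$. Take $d^n$ from (M1). Then $W_1(sd^n)\in\mathcal C$, and for large $n$ the Weyl relations give
$$W_0(sd^n)\,\theta(W_1(th))\,W_0(sd^n)^*=e^{ist}\,\theta(W_1(th)).$$
By (2), $W_0(sd^n)\to\Theta_s\otimes1$ strongly. Hence $(\Theta_s\otimes1)\xi_t=e^{ist}\xi_t$ for all $s$. The vectors $\xi_t$ are therefore pairwise orthogonal, which contradicts continuity. ∎

## 6. Proof of Corollary C

*Part 1.* By covariance we may take $O=O_I$, with $h$ supported in $I$. By (2), each vector $zW_0(f)\Omega_0$ with $z\in L^T$ lies in the pure point subspace of $\Theta\otimes1$. So the algebra generated by the Weyl operators and the centre maps $\Omega_0$ into that subspace.

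Choose a real $b\in C_c^\infty(0,1)$ with $\int b=1$, and consider the $\lambda$-independent function
$$F(y)=\sum_{n\in\mathbb Z}e^{in^2}b(y-n).$$
For fixed $t$, the product $\bar F\,T_tF$ is a finite sum $\sum_le^{il^2}G_l$, where
$$G_l(y)=\sum_ne^{2inl}\,b(y-n)\,b(y-n+t-l).$$

Let $z\in L^T$ be a non-zero projection. Since $T_1G_l=e^{2il}G_l$ and $\pi$ is irrational, $\nu(zG_l)=0$ for $l\ne0$. The function $G_0$ is $1$-periodic, so we may replace it by its average over one period. This gives
$$\langle zF,\Theta_t\,zF\rangle=\nu(z)\int b(y)b(y+t)\,dy=\nu(z)\int e^{ikt}|\hat b(k)|^2dk .$$
Thus $zF[h]\Omega_0$ is non-zero and has absolutely continuous spectral measure. This proves the first assertion.

Let $h_x$ be the spatial translate of $h$ by $x$. By Lemma 4,
$$\langle F[h]\Omega_0,F[h_x]\Omega_0\rangle=\int|\hat b(k)|^2e^{-k^2\|K_0(h_x-h)\|^2/4}\,dk .$$
Here $|\hat b(0)|^2=1/(2\pi)$, and
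$$\|K_0(h_x-h)\|^2=\int\frac{2(1-\cos px)}{|p|}|\hat h(p)|^2dp\sim\frac2\pi\log|x| .$$
So the two-point function is asymptotic to $(2\log|x|)^{-1/2}$.

*Part 2.* Let $T'$ be the flow on $X'$. Take a countable family of bounded Borel functions that is weakly dense in $L^\infty(X')$, and smooth them along the flow with all kernels in $C_c^\infty(\mathbb R)$. The resulting unital \*-algebra $\mathcal D'$ is invariant, weakly dense, and separable in the supremum norm.

By Birkhoff's theorem there is a point $x_0$ such that
$$\frac1{2r}\int_{-r}^rG(T'_yx_0)\,dy\to\int_{X'}G\qquad(r\to\infty)$$
for all $G\in\mathcal D'$. Each $\nu_\lambda$ is a mixture of uniform distributions on intervals $[-r,r]$, with $r\to\infty$ in probability as $\lambda\to0$.

Hence $G\mapsto(y\mapsto G(T'_yx_0))$ is an equivariant, state-preserving \*-homomorphism $\mathcal D'\to\mathcal D$. It extends to an equivariant normal embedding $L^\infty(X')\to L$. Theorem A now gives the embedding of nets.

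*Part 3.* Let $\mathfrak c=2^{\aleph_0}$. If $\mathcal U$ contains a countable set, then $|\mathcal H_0|\le\mathfrak c$. Since $\Omega_0$ is separating, $|\mathcal A_0(O)|\le\mathfrak c$.

Now take a set $\Sigma$ of cardinality $2^{\mathfrak c}$. By the Hewitt–Marczewski–Pondiczery theorem, $[0,1]^\Sigma$ has a dense subset of cardinality $\mathfrak c$. So there is a map $\lambda\mapsto(k^i_\lambda)_{i\in\Sigma}$ whose restriction to each interval $(\frac1{n+1},\frac1n]$ has dense range. The sets
$$(0,\epsilon),\qquad\{\lambda:|k^i_\lambda-k^{i'}_\lambda|>s_\lambda^{-1/2}\}\quad(i\ne i')$$
have the finite intersection property. Let $\mathcal U$ contain them all, and put $F^i_\lambda(y)=\mathbf e(k^i_\lambda y)$. For $i\ne i'$,
$$\nu(\overline{F^i}F^{i'})=\lim_{\mathcal U}\exp\big(-\tfrac12s_\lambda^2(k_\lambda^i-k_\lambda^{i'})^2\big)=0 .$$
So $L$, and hence every $\mathcal A_0(O)$, has at least $2^{\mathfrak c}$ elements. The two limits are not isomorphic. This argument uses that elements of the scaling algebra may depend arbitrarily on $\lambda$, as they do in [BV1, CM2]. ∎
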